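\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}

\title{\bf Latin squares of odd order with few disjoint transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryser conjectured that every Latin square of odd order has a transversal. It has been open whether the number of disjoint transversals in such a square must grow with its order $n$, and the best upper bounds on the minimum have been linear in $n$. We construct, for every odd $n$, a Latin square of order $n$ in which the number of disjoint transversals is bounded by an absolute constant. When $n\equiv3\pmod 6$ the constant can be taken to be $17$. We also find, for every odd $n\ge3$, a partial Latin square of order $n$ with only two empty cells and no transversal. Lastly, we show that the covering radius function of K\'ezdy and Snevily satisfies $f(n,2)\le n+3$, improving the bound $n+O(\log n)$.
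\end{abstract}

\section{Introduction}

A \emph{partial Latin square} of order $n$ is a set of (row, column, symbol) triples, called \emph{entries}, on $n$ rows, $n$ columns and $n$ symbols, such that no two entries agree in more than one coordinate. It is a \emph{Latin square} if it has $n^2$ entries. A \emph{transversal} is a set of $n$ entries in which every row, column and symbol occurs once. For even $n$ the addition table of $\Z_n$ has no transversal. Ryser's conjecture (see \cite{Wan}) asserts that every Latin square of odd order has one. The conjecture remains open, although Montgomery \cite{Mon} has shown that for large $n$ one can always find $n-1$ entries with distinct rows, columns and symbols.

Let $\mu(n)$ be the largest integer such that every Latin square of order $n$ has $\mu(n)$ pairwise disjoint transversals. Almost all Latin squares of order $n$ have $n$ disjoint transversals \cite{BM}, and Ryser's conjecture says that $\mu(n)\ge1$ for odd $n$. The problem of how small $\mu(n)$ is for odd $n$ has its origins in Mann's work \cite{Man} on Latin squares without orthogonal mates, and is studied in \cite{EW,Wan,WZ}. Constructions of Mann \cite{Man} and Evans \cite{Eva} give upper bounds of the form $n/2+O(1)$. Wanless and Zhang \cite{WZ} reduced this to $n/3+O(1)$ for $n\equiv3\pmod6$. Bryant, Colbourn, Horsley and Wanless \cite{BCHW} obtained a sublinear bound in the corresponding problem for parallel classes of Steiner triple systems, and remarked that only a linear bound was known for Latin squares. Several further restrictions on transversals in squares of odd order have been found recently \cite{GW1,GW2,Lur}. To our knowledge, however, no infinite family of odd orders with $\mu(n)=o(n)$ was known.

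We prove four results. The first shows that $\mu(n)$ does not grow at all. Call a set of entries of a Latin square a \emph{blocking set} if it meets every transversal. The size of any blocking set is an upper bound on the number of disjoint transversals.

\begin{theorem}\label{t:main}
For every odd $n$ there is a Latin square of order $n$ with a blocking set of at most $7\cdot10^6$ entries. In particular, $\mu(n)$ is bounded.
\end{theorem}

We have not tried to optimise this constant. For the orders considered by Wanless and Zhang, a variant of the construction does much better.

\begin{theorem}\label{t:17}
For every positive $n\equiv3\pmod6$ there is a Latin square of order $n$ with a blocking set of at most $17$ entries.
\end{theorem}

Ghafari and Wanless \cite{GW2} found Latin squares of orders $n\equiv1\pmod4$ in which some transversal is a blocking set. They observed that this comes close to contradicting Ryser's conjecture, since it gives a proper $n$-edge-colouring of $K_{n,n}$ minus a perfect matching that has no rainbow perfect matching. We show that, for every odd $n\ge3$, it is enough to remove two edges.

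\begin{theorem}\label{t:two}
For every odd $n\ge3$ there is a partial Latin square of order $n$ that has $n^2-2$ entries and no transversal.
\end{theorem}

Our last result concerns the least size $f(n,2)$ of a set $S$ of permutations of an $n$-set such that every permutation agrees with some member of $S$ in at least two places. K\'ezdy and Snevily conjectured that $f(n,2)=n$ for even $n$ and $f(n,2)>n$ for odd $n$, which would imply Ryser's conjecture (see \cite{CamW,HW}). It is known that $f(n,2)\le n$ for even $n$. For odd $n$, the bound $4n/3+O(1)$ of Cameron and Wanless \cite{CamW} was improved in \cite{WZ} to $n+O(\log n)$, and to $n+2$ when $n>3$ is a multiple of $3$.

\begin{theorem}\label{t:KS}
For every odd $n\ge3$ we have $f(n,2)\le n+3$.
\end{theorem}

Our strategy is taken from \cite{BCHW}. There, most triples of a design are given a fixed sum in a cyclic group, and a summation shows that every parallel class needs one of a few exceptional triples. For Latin squares this summation is known as the $\Delta$-lemma \cite{Eva,WW}, and it is combined with inequalities in \cite{CavW,EW,GW1,GW2,Lur}. The new feature here is that we superimpose the tables of two cyclic groups whose orders add up to $n$. Each group yields an inequality, and a transversal with no exceptional entry cannot satisfy both. The superposition has a bounded number of defects. We repair these using trades obtained from dissections, an idea due to Dr\'apal \cite{Dra} (also see \cite{Sza}). Having two groups lets us use rectangles that are not quite square, which is how we keep the number of pieces bounded.

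Section~\ref{s:main} contains the proofs of Theorems \ref{t:main} and \ref{t:17}, and Section~\ref{s:partial} those of Theorems \ref{t:two} and \ref{t:KS}. The following notation is used in both. Let $n$ and $J$ be odd positive integers with $n\ge3J$ (we will only need $J\in\{1,81\}$), and put
\[
M=\frac{n+J}2,\qquad m=\frac{n-J}2,\qquad s_i=\Big\lfloor \frac{iM}{J}\Big\rfloor\quad\text{for }i\in\Z.
\]
Then $s_{i+J}=s_i+M$, $s_{i+1}\ge s_i+2$ and $s_i+s_j\le s_{i+j}\le s_i+s_j+1$. We call the integers $s_i$ \emph{single} and all other integers \emph{double}, and use the same words for their residues in $\Z_M$. For $x\in\Z$, let $g(x)$ be the integer $i$ with $s_i\le x<s_{i+1}$, and let $\bar x=x-g(x)$. Note that $\overline{x+M}=\bar x+m$ and $\bar s_i=\lfloor im/J\rfloor$. The map $x\mapsto\bar x$ takes the double integers with $g(x)=i$ bijectively onto $\{\bar s_i+1,\dots,\bar s_{i+1}\}$. Hence it is a bijection from the double integers to $\Z$, and it induces a bijection from the double elements of $\Z_M$ to $\Z_m$. We write $\one_S$ for the indicator function of a set $S$, and $e_{x,y}$ and $e_{x,y,z}$ for the indicator functions of the points $(x,y)\in\Z_M^2$ and $(x,y,z)\in\Z_M^3$.

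\section{Proof of Theorems \ref{t:main} and \ref{t:17}}\label{s:main}

We give each of the $n=2M-J$ rows a \emph{weight} in $\Z_M$, using each single element once and each double element twice. We do the same for the columns and for the symbols. The \emph{type} of a (row, column, symbol) triple is its triple of weights.

\begin{definition}\label{d:types}
Define subsets of $\Z_M^3$ by
\begin{align*}
\A&=\{(x,y,x+y+1):x,y\in\Z_M\},\\
\B&=\{(x,y,z):x,y,z\text{ are double and }\bar x+\bar y\equiv\bar z\ (\mathrm{mod}\ m)\},\\
\C&=\{(s_i,s_j,s_{i+j}):0\le i,j<J\}.
\end{align*}
A (row, column, symbol) triple is \emph{regular} if its type is in $\A\cup\B$.
\end{definition}

Observe that $\A$, $\B$ and $\C$ are Latin squares on $\Z_M$, on its double elements and on its single elements, respectively. Our first aim is to show that no transversal consists entirely of regular triples. A \emph{representative} of a triple is any $(x,y,z)\in\Z^3$ that reduces to its type modulo $M$. We associate with a representative the integers
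\[
\delta=x+y+1-z\qquad\text{and}\qquad\gamma=\bar z-\bar x-\bar y.
\]

\begin{lemma}\label{l:sum}
Take $n$ triples in which every row, column and symbol occurs once, and choose a representative of each. If $\sum\delta\ge0$, then $\sum\gamma\le(J-1)/2$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sum of the fractional parts of $iM/J$ for $0\le i<J$. Pairing $i$ with $J-i$ shows that $0\le\varepsilon\le(J-1)/2$. Let $W$ and $W'$ be the sums of $x$ and of $\bar x$, respectively, as $x$ runs through the weights of the $n$ rows, taken in $\{0,\dots,M-1\}$. With $N=(n+1)/2$ we have
\begin{align*}
W+n&=M(M-1)-\big(\tfrac{J-1}{2}M-\varepsilon\big)+2M-J=M(N+1)+\varepsilon-J,\\
W'&=m(m+1)+\big(\tfrac{J-1}{2}m-\varepsilon\big)=mN-\varepsilon.
\end{align*}
The columns and the symbols give the same two sums. So, if $\kappa$ is the sum of $\lfloor z/M\rfloor-\lfloor x/M\rfloor-\lfloor y/M\rfloor$ over the $n$ representatives, then
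\[
\sum\delta=W+n-\kappa M=M(N+1-\kappa)+\varepsilon-J
\quad\text{and}\quad
\sum\gamma=\kappa m-W'=m(\kappa-N)+\varepsilon.
\]
As $\varepsilon<J$, the hypothesis forces $\kappa\le N$. Thus $\sum\gamma\le\varepsilon\le(J-1)/2$.
\end{proof}

Let $\chi(x)=1$ if $x$ is single and $\chi(x)=0$ if $x$ is double.

\begin{lemma}\label{l:rep}
Every regular triple has a representative $(x,y,z)$ such that $\delta\ge0$ and $\gamma\ge0$, and such that $\gamma\ge1$ if $\chi(x)+\chi(y)>\chi(z)$.
\end{lemma}

\begin{proof}
Choose any integers $x$ and $y$ representing the first two weights, and let $i=g(x)$ and $j=g(y)$.

If the type is in $\A$, take $z=x+y+1$. Then $\delta=0$ and $\gamma=i+j+1-g(z)$. Since $z\le s_{i+1}+s_{j+1}-1<s_{i+j+2}$, we have $\gamma\ge0$. Now suppose that $\chi(x)+\chi(y)>\chi(z)$. If $x$ and $y$ are both single, then $z\le s_{i+j}+1<s_{i+j+1}$. Otherwise $z$ is double and, without loss of generality, $x=s_i$. Then $z\le s_i+s_{j+1}\le s_{i+j+1}$, and $z\ne s_{i+j+1}$ because $z$ is double. In both cases $g(z)\le i+j$, so $\gamma\ge1$.

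If the type is in $\B$, take $z$ to be the double integer with $\bar z=\bar x+\bar y$. Then $\gamma=0$ and $\delta=i+j+1-g(z)$. Since $\bar s_{g(z)}<\bar z\le\bar s_{i+1}+\bar s_{j+1}\le\bar s_{i+j+2}$, we have $\delta\ge0$. The last assertion is vacuous in this case.
\end{proof}

\begin{lemma}\label{l:none}
There do not exist $n$ regular triples in which every row, column and symbol occurs once.
\end{lemma}

\begin{proof}
Suppose otherwise, and take the representatives given by Lemma~\ref{l:rep}. Each satisfies $\delta\ge0$ and $2\gamma\ge\chi(x)+\chi(y)-\chi(z)$. Summing gives $\sum\delta\ge0$ and $2\sum\gamma\ge J+J-J=J$, contrary to Lemma~\ref{l:sum}.
\end{proof}

So the entries of a Latin square that are not regular form a blocking set, and we want a square with few of them. By the following theorem of Hilton \cite{Hil}, it is enough to specify how many entries there are of each type. We include the short proof.

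\begin{lemma}\label{l:Hilton}
Suppose that each of the sets of $n$ rows, $n$ columns and $n$ symbols is partitioned into nonempty classes. For each row class $X$, column class $Y$ and symbol class $Z$, let $w(X,Y,Z)$ be a nonnegative integer. Suppose that, for all choices of the two fixed classes,
\begin{equation}\label{e:outline}
\sum_Zw(X,Y,Z)=|X||Y|,\quad\sum_Yw(X,Y,Z)=|X||Z|,\quad\sum_Xw(X,Y,Z)=|Y||Z|.
\end{equation}
Then there is a Latin square with exactly $w(X,Y,Z)$ entries in $X\times Y\times Z$ for all $X$, $Y$ and $Z$.
\end{lemma}

\begin{proof}
If all classes are singletons, then $w$ is the indicator function of a Latin square. Otherwise, by symmetry, we may suppose that some row class $X$ has $|X|>1$. Form a bipartite multigraph by joining each column class $Y$ to each symbol class $Z$ with $w(X,Y,Z)$ edges. Split each $Y$ into $|Y|$ vertices and each $Z$ into $|Z|$ vertices, all of degree $|X|$. The resulting regular bipartite multigraph has a $1$-factorisation. Assign one $1$-factor to each row $\rho\in X$, and let $w(\{\rho\},Y,Z)$ be the number of its edges between $Y$ and $Z$. This splits $X$ into singletons while preserving \eqref{e:outline}, and the result follows by induction.
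\end{proof}

When rows, columns and symbols are partitioned by weight, the function
\begin{equation}\label{e:w0}
w_0=2\cdot\one_\A+2\cdot\one_\B-\one_\C
\end{equation}
on $\Z_M^3$ satisfies \eqref{e:outline}. Indeed, each sum in \eqref{e:outline} is $2+2$, $2$ or $2-1$ according as none, one or both of the fixed weights are single. Call a pair $(i,j)$ with $0\le i,j<J$ a \emph{defect} if $s_{i+j}=s_i+s_j$. If $(i,j)$ is not a defect, then $(s_i,s_j,s_{i+j})\in\A$. Hence the only negative values of $w_0$ are the values $w_0(s_i,s_j,s_i+s_j)=-1$ at the defects. We remove these with the help of the following definition.

\begin{definition}\label{d:tile}
For a rectangle $R=[x,x']\times[y,y']$ with integer corners, let
\[
\partial R=e_{x,y}+e_{x',y'}-e_{x',y}-e_{x,y'}.
\]
We call $R$ a \emph{tile} if its width and height differ by at most $1$. In that case we call $(x',y)$ and $(x,y')$ its \emph{marked corners}, and we define
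\[
\tau_R=e_{x,y,z}+e_{x',y',z}-e_{x',y,z}-e_{x,y',z},\qquad\text{where }z=1+\min(x'+y,\,x+y').
\]
\end{definition}

Summing $\tau_R$ over its first or second coordinate gives $0$, and summing it over its third coordinate gives $\partial R$. Also, if a rectangle $R$ is dissected into smaller rectangles $R'$, then $\partial R=\sum\partial R'$. The type subtracted by $\tau_R$ at a marked corner $(u,v)$ is either $(u,v,u+v+1)$ or $(u,v,u+v)$, and the latter occurs only when $R$ is not a square.

\begin{construction}\label{c:tiles}
Suppose that $80h+20\le M\le80h+60$ for some integer $h>16$, and let $a=\lfloor2M/5\rfloor$. Let
\[
R_0=[-1,0]\times[-1,0],\qquad R_1=[0,a]\times[-1,M],\qquad R_2=[-1,a]\times[0,M-1].
\]
From each of $R_1$ and $R_2$, cut off a square of full width at the bottom and another at the top. Then cut off a square of full height at the left of what remains. This leaves the rectangles
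\[
K_1=[M-2a+1,\,a]\times[a-1,\,M-a],\qquad K_2=[M-2a-4,\,a]\times[a+1,\,M-a-2].
\]
Their side lengths are $3a-M-1$, $M-2a+1$, $3a-M+4$ and $M-2a-3$. Since $0\le2M/5-a\le4/5$, each of these is within $4$ of $M/5$, and so lies between $16h$ and $16h+16$. Divide each side into $16$ intervals of length $h$ or $h+1$, and so dissect each of $K_1$ and $K_2$ into a $16\times16$ grid of tiles. In $K_1$ put the wider columns of the grid on the left, and in $K_2$ put them on the right. Let $\mathcal D$ be the family of $519$ tiles consisting of $R_0$, the six squares that were cut off, and the tiles of the two grids.
\end{construction}

\begin{lemma}\label{l:tiles}
The family $\mathcal D$ has the following properties.
\begin{itemize}
\item[\rm(i)] $\sum_{R\in\mathcal D}\partial R=0$.
\item[\rm(ii)] Each point of $\Z_M^2$ occurs at most twice as a marked corner of a tile in $\mathcal D$.
\item[\rm(iii)] For each marked corner $(u,v)$ there are integers $p$ and $q$ with $|u-pM/80|\le20$ and $|v-qM/80|\le20$. If the tile is not a square, then we can take $p,q\ge1$ and $p+q\le79$.
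\end{itemize}
\end{lemma}

\begin{proof}
The sum in (i) equals $\partial R_0+\partial R_1+\partial R_2$. Reducing coordinates modulo $M$, this is
\[
(e_{-1,-1}+e_{0,0}-e_{0,-1}-e_{-1,0})+(e_{0,-1}+e_{a,0}-e_{a,-1}-e_{0,0})+(e_{-1,0}+e_{a,-1}-e_{a,0}-e_{-1,-1})=0.
\]

For (ii), consider the dissection of one of $R_1$ and $R_2$. Its distinct corner points remain distinct modulo $M$. A point is the upper left corner of at most one tile and the lower right corner of at most one tile. So it is marked at most twice in this dissection, and at most once if it lies on the left or right side of the rectangle. The two marked corners of $R_0$ have first coordinates $0$ and $-1$. It therefore suffices to show that the dissections of $R_1$ and $R_2$ have no vertical line in common other than $x=a$. Let the widths of $K_1$ and $K_2$ be $16h+b$ and $16h+b+5$, so that $0\le b\le11$. Apart from $x=0$, $x=-1$ and $x=a$, the vertical lines of the two dissections are, respectively,
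\[
x=a-\ell h-\max(0,\ell+b-16)\qquad\text{and}\qquad x=a-\ell h-\min(\ell,b+5),
\]
for $1\le\ell\le16$. These are all distinct, since $0\le\max(0,\ell+b-16)<\min(\ell,b+5)\le16<h$.

For (iii), note that each corner of $R_0$, $R_1$, $R_2$ or of a square that was cut off has both coordinates within $4$ of multiples of $M/5$. The lower right corner of each of $K_1$ and $K_2$ has both coordinates within $2$ of $32M/80$, and $h$ and $h+1$ are within $1$ of $M/80$. So the points of each grid satisfy the required estimates, with $p$ running from $16$ to $32$ and $q$ from $32$ to $48$. The upper right corner of a grid is not a marked corner of any tile in that grid, so $p+q\le79$ for the marked corners of these tiles. All other tiles are squares.
\end{proof}

We now have what we need to prove Theorem~\ref{t:main}.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:main}}}]
Any row of a Latin square is a blocking set, so we may assume that $n>7\cdot10^6$. The values of $M$ for $J=1$ and $J=81$ differ by $40$. Hence we can choose $J\in\{1,81\}$ so that Construction~\ref{c:tiles} applies. For each defect $(i,j)$, let $\mathcal D_{ij}$ be the translate of $\mathcal D$ by $(s_i,s_j)$. Define
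\[
w=w_0+\sum_{(i,j)}\ \sum_{R\in\mathcal D_{ij}}\tau_R,
\]
where the outer sum is over the defects. By Lemma~\ref{l:tiles}(i), $w$ satisfies \eqref{e:outline}. We claim that $w$ is nonnegative. The translate of $R_0$ in $\mathcal D_{ij}$ adds $1$ at $(s_i,s_j,s_i+s_j)$, which cancels the negative value of $w_0$ there. Since $w_0\ge2$ on $(\A\cup\B)\setminus\C$, it suffices to show that every type that is subtracted by some $\tau_R$ lies in $(\A\cup\B)\setminus\C$ and is subtracted at most twice in all.

Let $(u,v)$ be a marked corner of a tile $R\in\mathcal D_{ij}$. By Lemma~\ref{l:tiles}(iii), there are integers $p$ and $q$ with
\begin{equation}\label{e:near}
\Big|u-M\Big(\frac iJ+\frac p{80}\Big)\Big|\le21\qquad\text{and}\qquad\Big|v-M\Big(\frac jJ+\frac q{80}\Big)\Big|\le21.
\end{equation}
Because $J$ is coprime to $80$, two numbers of the form $M(i/J+p/80)$ with different values of $i\in\{0,\dots,J-1\}$ are at distance at least $M/(80J)>500$ modulo $M$. So \eqref{e:near} determines $(i,j)$ from the residue of $(u,v)$. Thus different translates have no marked corner in common, and by Lemma~\ref{l:tiles}(ii) no type is subtracted more than twice. For the same reason, if $u$ and $v$ are both single, then $(u,v)\equiv(s_i,s_j)\pmod M$. It follows that the type $(u,v,u+v+1)\in\A$ is not in $\C$, because $(i,j)$ is a defect.

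It remains to consider the type $(u,v,u+v)$ when $R$ is not a square. Then $p$, $q$ and $p+q$ all lie between $1$ and $79$. We have $J\equiv1\pmod{80}$ and $21J/M<1/2000$. So by \eqref{e:near} there are integers $i'$ and $j'$ such that $Ju/M$, $Jv/M$ and $J(u+v)/M$ are within $1/1000$ of
\[
i'+\frac p{80},\qquad j'+\frac q{80}\qquad\text{and}\qquad i'+j'+\frac{p+q}{80},
\]
respectively. Any integer $t$ with $\ell<Jt/M$ and $J(t+1)/M\le\ell+1$ satisfies $s_\ell<t<s_{\ell+1}$. Hence $u$, $v$ and $u+v$ are double, with $g(u)=i'$, $g(v)=j'$ and $g(u+v)=i'+j'$. Therefore $\overline{u+v}=\bar u+\bar v$, and $(u,v,u+v)$ lies in $\B$, which is disjoint from $\C$. This proves the claim.

By Lemma~\ref{l:Hilton} there is a Latin square of order $n$ with $w(x,y,z)$ entries of each type $(x,y,z)$. Now $w_0\le0$ outside $\A\cup\B$, and each $\tau_R$ has two positive terms. So the number of entries that are not regular is at most $2\cdot519\cdot81^2<7\cdot10^6$. By Lemma~\ref{l:none}, these entries form a blocking set.
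\end{proof}

When $3$ divides $n$ we can take $J=1$ and repair the only defect more cheaply. The repair creates many entries that are not regular, but most of them lie in one row and can be left out of the blocking set.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:17}}}]
We may assume that $n>17$. Let $n=6r-3$ and $J=1$, so that $M=3r-1$ and $m=3r-2$. The only single weight is $0$, we have $\bar x=x$ for $0\le x\le m$, and $(x,y,x+y)\in\B$ whenever $x,y\ge1$ and $x+y\le m$. The only negative value of $w_0$ is $w_0(0,0,0)=-1$.

Partition the rows, columns and symbols by weight, except that the two rows of weight $r$ are placed in separate classes. Let $\rho$ be one of these two rows. We regard $w_0$ as assigning to each row class a collection of pairs $(y,z)$ with multiplicities, where each row of weight $r$ is assigned $w_0(r,y,z)/2$ copies of $(y,z)$. Then \eqref{e:outline} holds. Now make the following three exchanges, in which row classes other than $\{\rho\}$ are named by their weights.
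\[
\begin{array}{cc|l}
\text{from}&\text{to}&\text{pairs transferred}\\\hline
0&\rho&(0,1),\ (r-1,r),\ (2r-1,2r),\ (m,0)\\
\rho&0&(0,0),\ (r-1,2r),\ (2r-1,1),\ (m,r)\\\hline
\rho&r-1&(0,r+1),\ (2r-2,0),\ \text{and }(y,y+r)\text{ for }2\le y\le2r-3\\
r-1&\rho&(0,0),\ \text{and }(y,y+r-1)\text{ for }2\le y\le2r-2\\\hline
r-1&m&(0,r),\ (r,2r-1),\ (2r-1,0)\\
m&r-1&(0,0),\ (r,r),\ (2r-1,2r-1)
\end{array}
\]
The two lists in each exchange have the same first coordinates and the same second coordinates, so \eqref{e:outline} is preserved. The net effect on the pair $(0,0)$ is to move one copy from class $m$, which had two, to class $0$. This removes the negative value. Every other pair that a class gives up forms a type in $\A\cup\B$ with the weight of that class. The row $\rho$ gives up each such pair at most once, and the other classes give up each at most twice. So all multiplicities are now nonnegative, and Lemma~\ref{l:Hilton} gives a Latin square $L$.

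Call an entry of $L$ \emph{shifted} if it lies in row $\rho$ and has type $(r,y,y+r-1)$ with $2\le y\le2r-2$. This representative has $\delta=2$ and $\gamma=-1$. The pairs $(y,y+r)$ received by class $r-1$ give types in $\A$. Apart from $(0,0)$ and the two families indexed by $y$, the table lists $14$ pairs. Hence at most $14$ entries of $L$ are neither regular nor shifted. Let $H$ consist of these entries together with the entries, at most three in number, that have weight $0$ in at least two coordinates. Then $|H|\le17$.

Suppose that a transversal avoids $H$. It contains at most one shifted entry, which we represent as above. We represent its other entries as in Lemma~\ref{l:rep}, so that $\sum\delta\ge0$. Its entries in the row of weight $0$ and in the column of weight $0$ are distinct and regular, and their symbols have double weight. Each of them therefore has $\gamma\ge1$. Thus $\sum\gamma\ge2-1>0$, contradicting Lemma~\ref{l:sum}.
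\end{proof}

\section{Proof of Theorems \ref{t:two} and \ref{t:KS}}\label{s:partial}

For the remaining theorems we take $J=1$ and leave the defect unrepaired. The following construction gives an explicit set of regular triples that is very nearly a Latin square.

\begin{construction}\label{c:T}
Let $n=2m+1\ge3$. Let $V$ be the $n$-set obtained from $\{0,\dots,m\}\times\Z_2$ by identifying $(0,0)$ and $(0,1)$ to form one point $\infty$. With $x,y,z$ ranging over $\{0,\dots,m\}$ and $i,j,h$ over $\Z_2$, let $\T=\T_1\cup\T_2\subseteq V^3$, where
\begin{align*}
\T_1&=\big\{\big((x,i),(y,j),(z,i+j)\big):x+y+z=2m+1\big\},\\
\T_2&=\big\{\big((x,h+y),(y,h+z),(z,h+x)\big):x+y+z=m,\text{ or }x+y+z=m+1\text{ and }xyz\ne0\big\}.
\end{align*}
\end{construction}

\begin{lemma}\label{l:T}
In any two of the three coordinates, the pair $(\infty,\infty)$ occurs in exactly two triples of $\T$, and every other pair in $V^2$ occurs in exactly one. Moreover, $\T$ does not contain $n$ triples in which every row, column and symbol occurs once.
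\end{lemma}

\begin{proof}
As $\T$ is invariant under cyclic permutation of the coordinates, it is enough to count the triples with a given row $(x,i)$ and column $(y,j)$. If $x+y>m$, then there is one in $\T_1$ and none in $\T_2$. If $x+y\le m$, then there are none in $\T_1$, and we count those in $\T_2$ as follows.
\begin{itemize}
\item If $x,y\ne0$, then $z\in\{m-x-y,\,m+1-x-y\}$. Exactly one of these values satisfies the necessary condition $i+j\equiv y+z\pmod2$, and $h$ is then determined.
\item If exactly one of $x$ and $y$ is $0$, then $z=m-x-y$ and again $h$ is determined.
\item If $x=y=0$, then $z=m$ and the two values of $h$ give two triples.
\end{itemize}

Now take $J=1$, so that $M=m+1$. Give row $(x,i)$ weight $x$, column $(y,j)$ weight $y$ and symbol $(z,k)$ weight $-z$. A triple with $x+y+z\in\{m,2m+1\}$ has its type in $\A$. A triple with $x+y+z=m+1$ and $xyz\ne0$ has type $(x,y,x+y)\in\B$. So every triple of $\T$ is regular, and Lemma~\ref{l:none} applies.
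\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:two}}}]
By Lemma~\ref{l:T}, $|\T|=n^2+1$. Delete the three triples obtained by permuting the coordinates of $(\infty,\infty,(m,0))$. No two of the remaining $n^2-2$ triples agree in two coordinates, so they form a partial Latin square. It has no transversal, again by Lemma~\ref{l:T}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:KS}}}]
For $\rho\in V$, let $P_\rho=\{(c,s):(\rho,c,s)\in\T\}$. By Lemma~\ref{l:T}, $P_\rho$ is the graph of a permutation of $V$ whenever $\rho\ne\infty$. The set $P_\infty$ consists of the graph $P$ of a permutation of $\{1,\dots,m-1\}\times\Z_2$, together with the four pairs $(\infty,(m,k))$ and $((m,j),\infty)$ for $j,k\in\Z_2$. Let $S$ consist of the $n-1$ permutations $P_\rho$ with $\rho\ne\infty$ and the four permutations
\[
P\cup\big\{\big(\infty,(m,k)\big),\ \big((m,j),\infty\big),\ \big((m,j+1),(m,k+1)\big)\big\}\qquad\text{for }j,k\in\Z_2.
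\]
For every $\rho\in V$, any two pairs in $P_\rho$ that differ in both coordinates lie together in some member of $S$.

Let $\pi$ be any permutation of $V$. For each $c\in V$, choose a triple of $\T$ with column $c$ and symbol $\pi(c)$. By Lemma~\ref{l:T}, two of these $n$ triples have the same row. Hence $\pi$ agrees with some member of $S$ in two places, and $f(n,2)\le|S|\le n+3$.
\end{proof}

Equality holds in Theorem~\ref{t:KS} when $n=3$, since two permutations of a $3$-set that agree in two places are equal.

None of our results contradicts Ryser's conjecture, as Lemma~\ref{l:none} says nothing about transversals that use an entry which is not regular. We also do not know the best possible constant in Theorem~\ref{t:main}. A partial Latin square with one empty cell can always be completed. So improving $n^2-2$ to $n^2-1$ in Theorem~\ref{t:two}, for infinitely many $n$, is equivalent to a positive answer to the following.

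\begin{question}
Are there infinitely many odd $n$ for which some Latin square of order $n$ has a blocking set consisting of one entry?
\end{question}

\end{document}
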